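\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\id}{\mathrm{id}}
\newcommand{\ba}{\backslash}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\da}{\delta_{\mathbf{a}}}
\newcommand{\db}{\delta_{\mathbf{b}}}

\begin{document}

\title{Positivity and canonical Tutte polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krajewski, Moffatt and Tanasa attached canonical Tutte polynomials to classes of objects with deletion and contraction, and proved that they have state sum formulations. We prove their theorem, in its full generality, in a few lines. One induction evaluates the convolution exponential of a selector. Uniformity of the selector and additivity of the rank functions, each of which previously had its own combinatorial argument, are then read off from this evaluation. The only tools are the law $e^{\delta}e^{\delta}=e^{2\delta}$ and the fact that monomials with positive coefficients cannot cancel.

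We also derive the deletion-contraction and universality theorems, and observe that the proof applies to any graded connected coalgebra with non-negative structure constants.
\end{abstract}

\maketitle

\section{Introduction and overview}\label{s.intro}

The Tutte polynomial of a graph can be written as a sum over sets of edges, and it can be computed by deleting and contracting edges. Much of its usefulness comes from having both descriptions, and one looks for both in any analogue of it.

T.~Krajewski, I.~Moffatt and A.~Tanasa \cite{KMT} gave a general source of such analogues. A class of objects with deletion and contraction has a coproduct, and they define its Tutte polynomial to be a convolution $\exp_*(\da)*\exp_*(\db)$, where $\da$ and $\db$ assign weights to the one-element objects. Their main theorem \cite[Theorem~5]{KMT} turns this definition into a state sum, given a system $r$ of rank functions that changes in a prescribed way when one element is contracted. It is through this theorem that they identify the polynomials of Tutte, Las~Vergnas, Bollob\'as--Riordan, Krushkal and Penrose within their theory. Three things have to be established:
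\begin{itemize}
\item the weights are uniform, meaning that all ways of breaking an object into one-element minors have the same weight;
\item $\exp_*(\da)(S)$ is the monomial $x^{r(S)}$;
\item the rank functions are additive, $r(S)=r(S|A)+r(S/A)$, for every set $A$ of elements.
\end{itemize}

The exponential formalism for the classical Tutte polynomial is due to T.~Krajewski and P.~Martinetti \cite{KM} and to G.~Duchamp, N.~Hoang-Nghia, T.~Krajewski and A.~Tanasa \cite{DHKT}. For matroids additivity is a standard fact, and \cite{DHKT} uses it as such. In \cite{KMT} the three statements are proved in the order listed, by analysing individual summands of the iterated coproduct. The simplest treatment of the general theory that we know is that of C.~Dupont, A.~Fink and L.~Moci \cite{DFM}. They make additivity the defining axiom of a \emph{norm}. To pass from one-element data to a norm they attach a sequence of minors to each linear order of the ground set, and then compare the sequences for $S$, $S|A$ and $S/A$ using an order in which $A$ comes first \cite[Section~3.2]{DFM}.

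We show that only the second statement needs to be computed. Once it is known, the first and third each concern a sum of monomials whose total is a multiple of one monomial, and this forces the terms to be equal. For the third statement, the sum in question is the value at $S$ of $\exp_*(\da)*\exp_*(\da)=\exp_*(2\da)$.

The ingredients are familiar. Summing a one-element recursion over all elements is the device behind the differential equation in \cite[Section~5]{DHKT}. The law of exponents is used in \cite{DHKT,KMT} to obtain convolution formulas, and \cite[Section~3.1]{DFM} deduces an instance of it \emph{from} additivity. Our contribution is to reverse that implication by means of positivity. We are not aware of an earlier proof along these lines.

Section~\ref{s.def} recalls the definitions. Section~\ref{s.prop} proves the state sum theorem, followed by the deletion-contraction and universality theorems. Section~\ref{s.ex} illustrates the argument for matroids and extends it to other coalgebras. No result of \cite{KMT} or \cite{DFM} is assumed. Theorem numbers in \cite{KMT} refer to the arXiv version.

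\section{Minor systems and their Tutte polynomials}\label{s.def}

The definitions in this section are those of \cite{KMT}, in lighter notation.

\subsection{Deletion, contraction, and the coproduct}

\begin{definition}
A \emph{minor system} is a graded set $\cS=\bigsqcup_{n\geq0}\cS_n$ with $\cS_0=\{1\}$, in which each $S\in\cS_n$ carries an $n$-element set $E(S)$. For each $e\in E(S)$ there are objects $S\ba e$ and $S/e$ of $\cS_{n-1}$, both on $E(S)\setminus\{e\}$, called the \emph{deletion} and \emph{contraction} of $e$. Any two of these operations commute when applied to distinct elements.
\end{definition}

As usual, objects may be taken up to isomorphism. For $A\subseteq E(S)$ the minors $S\ba A$ and $S/A$ are well defined. We put $A^c:=E(S)\setminus A$ and $S|A:=S\ba A^c$, and we omit braces from singletons. Let $\cH$ be the $\Q$-vector space with basis $\cS$, and set
\[
\Delta(S):=\sum_{A\subseteq E(S)}S|A\otimes S/A,
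\qquad
\varepsilon(S):=\begin{cases}1&\text{if }S=1,\\0&\text{otherwise.}\end{cases}
\]
This makes $\cH$ a graded coalgebra, since both $(\Delta\otimes\id)\Delta(S)$ and $(\id\otimes\Delta)\Delta(S)$ are the sum of $S|A\otimes (S/A)|B\otimes S/(A\cup B)$ over disjoint $A,B\subseteq E(S)$. In \cite{KMT} there is also a product, which makes $\cH$ a Hopf algebra. We will not need it.

\subsection{Selectors and canonical Tutte polynomials}

Let $R$ be a commutative $\Q$-algebra. The linear maps $\cH\to R$ form an associative algebra with unit $\varepsilon$ under the convolution
\[
(f*g)(S):=\sum_{A\subseteq E(S)}f(S|A)\,g(S/A).
\]
A \emph{selector} is a linear map $\delta:\cH\to R$ that vanishes on $\cS_n$ for $n\neq1$. Writing $\cS_1=\{S_i\}_{i\in I}$, we let $\da$ denote the selector with $\da(S_i)=a_i$. The power $\delta^{*n}$ vanishes outside degree $n$, so the series $\exp_*(\delta):=\sum_{n\geq 0}\delta^{*n}/n!$ reduces to
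\begin{equation}\label{e.exp}
\exp_*(\delta)(S)=\delta^{*n}(S)/n!\qquad\text{for }S\in\cS_n .
\end{equation}
As in any associative algebra, $\sum_k\binom nk=2^n$ gives $\exp_*(\delta)*\exp_*(\delta)=\exp_*(2\delta)$.

For $S\in\cS_n$, the \emph{terms} of $\delta^{*n}(S)$ are the products $\delta(Q_1)\cdots\delta(Q_n)$, one for each summand $Q_1\otimes\cdots\otimes Q_n$ of $\Delta^{(n-1)}(S)$ that has every $Q_k$ in $\cS_1$. Their sum is $\delta^{*n}(S)$. The selector is \emph{uniform} if, for each $S$, these terms are all equal.

\begin{definition}
The \emph{Tutte polynomial} associated with selectors $\da$ and $\db$ is
\[
\alpha(\mathbf a,\mathbf b):=\exp_*(\da)*\exp_*(\db).
\]
It is called \emph{canonical} when both selectors are uniform.
\end{definition}

For state sums we fix a set $J$ and use the formal monomials $x^u:=\prod_{j\in J}x_j^{u_j}$ and $y^v:=\prod_{j\in J}y_j^{v_j}$, where $u,v\in\Q^J$. In that setting $R$ is the algebra with basis $\{x^uy^v\}$. Comparing coefficients shows that
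\begin{equation}\label{e.pos}
\text{if}\quad x^{u_1}+\cdots+x^{u_k}=c\,x^{u}\ \text{ for some }c\in\Q,\quad\text{then}\quad u_1=\cdots=u_k=u .
\end{equation}

\section{The three properties of canonical Tutte polynomials}\label{s.prop}

\subsection{The state sum formulation}

The following is \cite[Theorem~5]{KMT}, with the rank functions $r_j$ and the constants $m_{ij}$ collected into vectors $r=(r_j)_{j\in J}$ and $m_i=(m_{ij})_{j\in J}$.

\begin{theorem}\label{t.main}
Let $\cS$ be a minor system, and let $m_i\in\Q^J$ for $i\in I$. Suppose that $r:\cS\to\Q^J$ satisfies
\begin{equation}\label{e.hyp}
r(1)=0,\qquad\text{and}\qquad r(S)=m_i+r(S/e)\quad\text{whenever } S|e=S_i .
\end{equation}
Put $a_i:=x^{m_i}$ and $b_i:=y^{m_i}$. Then $\da$ and $\db$ are uniform, and for every $S\in\cS$,
\begin{equation}\label{e.state}
\alpha(\mathbf a,\mathbf b)(S)=\prod_{j\in J}y_j^{r_j(S)}\sum_{A\subseteq E(S)}\ \prod_{j\in J}\left(\frac{x_j}{y_j}\right)^{r_j(S|A)} .
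\end{equation}
\end{theorem}

\begin{proof}
Let $S\in\cS_n$. By \eqref{e.hyp}, $\da(S|e)\,x^{r(S/e)}=x^{r(S)}$ for each of the $n$ elements $e$. Induction on $n$, starting from $\varepsilon(1)=x^{r(1)}$, therefore gives
\begin{equation}\label{e.one}
\da^{*n}(S)=\sum_{e\in E(S)}\da(S|e)\,\da^{*(n-1)}(S/e)=n!\,x^{r(S)} .
\end{equation}
Thus $\exp_*(\da)(S)=x^{r(S)}$, and evaluating $\exp_*(\da)*\exp_*(\da)=\exp_*(2\da)$ at $S$ gives
\begin{equation}\label{e.two}
\sum_{A\subseteq E(S)}x^{r(S|A)+r(S/A)}=2^n\,x^{r(S)} .
\end{equation}
The left-hand sides of \eqref{e.one} and \eqref{e.two} are sums of monomials, so by \eqref{e.pos} every term of each equals $x^{r(S)}$. For \eqref{e.one} this says that $\da$ is uniform. For \eqref{e.two} it says that $r(S/A)=r(S)-r(S|A)$. The same holds for $\db$, with $y$ in place of $x$. Hence
\[
\alpha(\mathbf a,\mathbf b)(S)=\sum_{A\subseteq E(S)}x^{r(S|A)}\,y^{r(S/A)}=\sum_{A\subseteq E(S)}x^{r(S|A)}\,y^{r(S)-r(S|A)},
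\]
which is \eqref{e.state}.
\end{proof}

\begin{remark}
The proof does not order the ground set, count one-element minors by type, or match the minors of $S|A$ and $S/A$ with those of $S$. The commutation rules for deletion and contraction enter only through the associativity of $*$, which is already part of the definition of a Tutte polynomial of a Hopf algebra. This is where the work in \cite{KMT,DFM} is saved.
\end{remark}

\begin{remark}
The argument also shows that \eqref{e.hyp} is necessary. Suppose that \eqref{e.state} holds for all $S$, for some function $r:\cS\to\Q^J$. Setting $y=x$ gives $\exp_*(2\da)(S)=2^nx^{r(S)}$, that is, $\da^{*n}(S)=n!\,x^{r(S)}$ for $S\in\cS_n$. Then $r(1)=0$ and $\sum_e\da(S|e)\,x^{r(S/e)}=n\,x^{r(S)}$, and \eqref{e.pos} yields \eqref{e.hyp}.
\end{remark}

\subsection{The deletion-contraction definition}

For completeness we also prove the recursion of \cite[Theorem~6]{KMT}, in which the weights need not be monomials. Here we claim no new idea: the sum is split in the classical way, as in \cite{KMT}. See also \cite[Section~3]{DFM}.

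\begin{theorem}\label{t.dc}
Let $\da$ and $\db$ be uniform selectors with values in any commutative $\Q$-algebra. Then $\alpha=\alpha(\mathbf a,\mathbf b)$ is the unique function on $\cS$ such that $\alpha(1)=1$ and, for all $S\in\cS$ and $e\in E(S)$,
\begin{equation}\label{e.dc}
\alpha(S)=\db(S/e^c)\,\alpha(S\ba e)+\da(S|e)\,\alpha(S/e).
\end{equation}
\end{theorem}

\begin{proof}
Put $f:=\exp_*(\da)$ and $g:=\exp_*(\db)$. For $T\in\cS_n$ there are $n!$ terms in $\da^{*n}(T)$, so by uniformity and \eqref{e.exp} each equals $f(T)$. Likewise each term of $\db^{*n}(T)$ equals $g(T)$. Taking a term of $\da*\da^{*(n-1)}$ and a term of $\db^{*(n-1)}*\db$, we get, for any $e\in E(T)$,
\[
f(T)=\da(T|e)\,f(T/e),\qquad g(T)=g(T\ba e)\,\db(T/e^c).
\]
Now let $B\subseteq E(S)\setminus\{e\}$. Applying these identities to $T=S|(B\cup e)$ and $T=S/B$, respectively, gives
\begin{align*}
f(S|(B\cup e))\,g(S/(B\cup e))&=\da(S|e)\,f((S/e)|B)\,g((S/e)/B),\\
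f(S|B)\,g(S/B)&=\db(S/e^c)\,f((S\ba e)|B)\,g((S\ba e)/B).
\end{align*}
Adding the two lines and summing over $B$ proves \eqref{e.dc}. Clearly $\alpha(1)=1$, and uniqueness follows by induction on $|E(S)|$.
\end{proof}

\subsection{The universal form}

The universality property \cite[Theorem~8]{KMT} is now a statement about homogeneity.

\begin{corollary}
In the setting of Theorem~\ref{t.main}, there is exactly one function $\alpha$ satisfying $\alpha(1)=1$ and \eqref{e.dc}. Let $J_X$ and $J_Y$ be disjoint subsets of $J$, and let $\alpha'$ be the Tutte polynomial of the selectors obtained by setting $x_j=1$ for $j\in J_X$ and $y_j=1$ for $j\in J_Y$. Then
\[
\alpha(S)=\prod_{j\in J_X}x_j^{r_j(S)}\prod_{j\in J_Y}y_j^{r_j(S)}\cdot
\alpha'(S)\Big|_{\substack{y_j\mapsto y_j/x_j\ (j\in J_X)\\ x_j\mapsto x_j/y_j\ (j\in J_Y)}} .
\]
\end{corollary}

\begin{proof}
Theorems~\ref{t.main} and~\ref{t.dc} show that $\alpha$ exists, is unique, and is given by \eqref{e.state}. So $\alpha(S)$ is homogeneous of degree $r_j(S)$ in each pair $(x_j,y_j)$. The formula is the usual recovery of a homogeneous expression from its dehomogenisation $\alpha'(S)$.
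\end{proof}

\section{Examples}\label{s.ex}

Theorem~\ref{t.main} has the hypotheses of \cite[Theorem~5]{KMT}, so it can replace that result in each of the applications in \cite[Section~4]{KMT}. We recall the first of them, and then leave minor systems.

\subsection{The Tutte polynomial of a matroid}

For a matroid $M$ on $E$ with rank function $\rho$, take $r(M):=(\rho(E),|E|-\rho(E))$. Contracting $e$ lowers $r$ by $(1,0)$ if $M|e=U_{1,1}$, and by $(0,1)$ if $M|e=U_{0,1}$. Thus \eqref{e.hyp} holds, and we recover the formula of \cite{DHKT,KMT},
\[
\alpha(\mathbf a,\mathbf b)(M)=x_1^{\rho(E)}y_2^{|E|-\rho(E)}\,T_M\!\left(\frac{y_1}{x_1}+1,\frac{x_2}{y_2}+1\right),
\]
where $T_M(X,Y)=\sum_{A\subseteq E}(X-1)^{\rho(E)-\rho(A)}(Y-1)^{|A|-\rho(A)}$.

\begin{example}
For the cycle matroid $U_{2,3}$ of a triangle,
\[
\Delta(U_{2,3})=1\otimes U_{2,3}+3\,U_{1,1}\otimes U_{1,2}+3\,U_{2,2}\otimes U_{0,1}+U_{2,3}\otimes1,
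\]
so $\alpha(\mathbf a,\mathbf b)(U_{2,3})=y_1^2y_2+3x_1y_1y_2+3x_1^2y_2+x_1^2x_2$. Equation~\eqref{e.two} says that setting $y=x$ must give $8x_1^2x_2$. This can only happen if each of the eight terms becomes $x_1^2x_2$.
\end{example}

\subsection{Coalgebras with non-negative structure constants}

Since the proof of Theorem~\ref{t.main} never manipulates minors, it works without a ground set. Let $\cH$ be any graded coalgebra over $\Q$ with a homogeneous basis $\cS$, where $\cS_0=\{1\}$, $\varepsilon(1)=1$ and $\cS_1=\{S_i\}_{i\in I}$. Suppose that
\[
\Delta(S)=\sum_{P,Q\in\cS}c^S_{P,Q}\,P\otimes Q\qquad\text{with all }c^S_{P,Q}\geq0 .
\]
Let $w:=\exp_*(\delta_{\mathbf 1})$, where $\delta_{\mathbf 1}$ gives every $S_i$ the weight $1$. Then $w\geq0$ on $\cS$, and for a minor system $w=1$.

\begin{proposition}
Suppose that $r:\cS\to\Q^J$ has $r(1)=0$, and that $r(S)=m_i+r(Q)$ whenever $c^S_{S_i,Q}>0$. With $a_i:=x^{m_i}$ and $b_i:=y^{m_i}$,
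\[
\alpha(\mathbf a,\mathbf b)(S)=\sum_{P,Q\in\cS}c^S_{P,Q}\,w(P)\,w(Q)\,x^{r(P)}y^{r(S)-r(P)} .
\]
\end{proposition}

\begin{proof}
For $S\in\cS_n$, the induction in \eqref{e.one} now gives $\da^{*n}(S)=\delta_{\mathbf 1}^{*n}(S)\,x^{r(S)}$. Hence $\exp_*(\da)(S)=w(S)\,x^{r(S)}$, and likewise $\exp_*(\db)(S)=w(S)\,y^{r(S)}$. Equation~\eqref{e.two} becomes
\[
\sum_{P,Q\in\cS}c^S_{P,Q}\,w(P)\,w(Q)\,x^{r(P)+r(Q)}=2^n\,w(S)\,x^{r(S)} .
\]
All coefficients are non-negative, so $r(Q)=r(S)-r(P)$ in every non-zero term on the left. Substituting this into $\exp_*(\da)*\exp_*(\db)$ gives the result.
\end{proof}

\end{document}
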